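\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Eq}{\mathbf{E}_q}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fh}{\mathfrak{h}}
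\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\textup{(A)}}
\newcommand{\cU}{\textup{(U)}}
\newcommand{\cM}[1]{\textup{(M$_{#1}$)}}
\newcommand{\cT}{\textup{($\Theta$)}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\title[The inverse problem for $q$-difference equations]
{The inverse problem of $q$-difference Galois theory:
arbitrary slopes and prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{39A13. Secondary: 12H10, 34M50}
\keywords{$q$-difference equations, Galois theory, inverse problem, slopes,
Abhyankar conjecture}

\begin{document}

\begin{abstract}
Ramis and Sauloy determined the local Galois groups of analytic
$q$-difference equations with integral slopes, and realised a class of
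connected groups over $\CC(z)$. We solve the local inverse problem for
arbitrary slopes. We also solve the global inverse problem for all linear
algebraic groups and every prescribed set of singular points, over any
algebraically closed field of characteristic zero and for any $q$ which is not
a root of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problems}
\label{ss:problems}

This paper determines which linear algebraic groups are Galois groups of
systems
\[
Y(qz)=A(z)Y(z),
\]
in two situations. In the \emph{local} one, $A$ is a meromorphic germ at $0$
and no assumption is made on the slopes. In the \emph{global} one, $A$ is
rational and its singular points are confined to a set given in advance.

Let $G$ be a linear algebraic group over an algebraically closed field $C$ of
characteristic zero. The finite group $\pi:=G/G^0$ acts by conjugation on the
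lattice $X_m(G):=\Hom(G^0,\Gm)$ and on the vector space
$X_a(G):=\Hom(G^0,\Ga)$. Both answers are expressed through the following
conditions.
\begin{itemize}
\item[\cA] The group $\pi$ is abelian and generated by at most two elements.
\item[\cM{s}] Every non trivial character of $\pi$ has multiplicity at most $s$
in $X_m(G)\otimes C$.
\item[\cU] The space $X_a(G)$ has dimension at most one and $\pi$ acts
trivially on it.
\item[\cT] The group $G^0$ is solvable, and a maximal torus $T$ has a coweight
$\eta$ such that $\langle\xi,\eta\rangle<0$ for every non trivial weight $\xi$
of $T$ in $\Lie G$.
\end{itemize}
Condition \cT\ says that $G^0$ has a \emph{$\Theta$-structure} in the sense of
Ramis and Sauloy \cite[\S 5.3]{RS}. In the presence of \cA, condition \cM{0}
says that $\pi$ acts trivially on $X_m(G)$.

\subsubsection{The local inverse problem}

From their description of the $q$-wild fundamental group, Ramis and Sauloy
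deduced the list of local Galois groups of equations with \emph{integral}
slopes \cite[\S 6.3]{RS}. Sauloy later extended the description of the
universal group to arbitrary slopes, leaving the inverse problem open
\cite[\S 1.2]{Sa2}. Our first result solves it, and gives the denominators
that a given group requires.

\begin{theoA}
Let $q\in\CC^*$, $|q|\neq1$. A complex linear algebraic group $G$ is the Galois
group of a $q$-difference system over $\CC(\{z\})$ if and only if it satisfies
\cA, \cM{0}, \cU\ and \cT.

In that case the derived group of $G/R_u(G)$ is finite and cyclic. The system
can be chosen with all its slopes in $\frac1r\Z$ if and only if the order of
this cyclic group divides $r$.
\end{theoA}

For $r=1$ the last condition means that $G$ is triangularizable, and one
recovers the theorem of \cite{RS}.

\subsubsection{The global inverse problem}

Call \emph{singular points} of $A\in\GL_N(C(z))$ the points of $C^*$ at which
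$A$ or $A^{-1}$ has a pole. Nothing is required at $0$ and $\infty$. The search
for realisations with as few singularities as possible is proposed in
\cite[\S\S 5.1, 7]{RS} as a $q$-analogue of the Abhyankar conjecture. Our main
result settles this question.

\begin{theoB}
Assume that $q\in C^*$ is not a root of unity. Let $\Sigma\subset C^*$ and let
$s\in\{0,1,\dots,\infty\}$ be the number of classes modulo $q^{\Z}$ which meet
$\Sigma$. A linear algebraic group $G$ over $C$ is the Galois group over $C(z)$
of a system whose singular points all lie in $\Sigma$ if and only if it
satisfies:
\begin{itemize}
\item \cA, \cM{0} and \cU, when $s=0$;
\item \cA\ and \cM{s}, when $s\geq1$.
\end{itemize}
In particular, $G$ is a $q$-difference Galois group over $C(z)$ if and only if
$G/G^0$ is abelian and generated by at most two elements.
\end{theoB}

The last assertion implies the conjecture stated at the end of
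\cite[\S 7]{RS} (corollary \ref{cor:conj}). Every connected group is realised
with at most \emph{one} singular point. For non connected groups there is an
obstruction with no differential counterpart: the extension
$\Gm^s\rtimes\Z/2\Z$ by inversion needs exactly $s$ singular points, although
its quotient by its maximal torus needs none.

We use neither summation nor $q$-alien derivations. The local theorem rests on
the structure of pure modules and on the computation of some extension groups.
The proof of the global theorem is entirely algebraic. Its central step puts
two triangular systems, adapted to opposite Borel subgroups, in one family
whose leading terms at $0$ and $\infty$ do not vary.

\subsection{Contents of the paper}

Section \ref{s:previous} gathers the facts on $q$-difference modules that we
need. Section \ref{s:inverse} reviews earlier work on the inverse problem and
sets up the tools common to both theorems. Theorem A is proved in section
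\ref{s:local} and theorem B in section \ref{s:global}. In each case the
necessary conditions come first.

\subsection{General notations}

Throughout, $q\in C^*$ is not a root of unity, $\sigma f(z):=f(qz)$ and
$\Eq:=C^*/q^{\Z}$. For $S\subset\Eq$, let $\OO_S$ be the ring of rational
functions whose poles in $C^*$ have their class in $S$. Thus
$\OO_\emptyset=C[z,z^{-1}]$ and $\OO_{\Eq}=C(z)$. We put $K:=\CC(\{z\})$.
Whenever $K$ occurs, we assume that $C=\CC$ and $|q|>1$. The case $|q|<1$
reduces to this one on replacing $\sigma$ by $\sigma^{-1}$, which only changes
the signs of the slopes. The letter $\OO$ stands for $K$ or for one of the
$\OO_S$.

Algebraic groups are linear and defined over $C$. Reductive groups need not be
connected. Representations are rational and finite dimensional. We write
$R_u(G)$ for the unipotent radical and $(G,G)$ for the derived group. The
lattice of coweights of a torus $T$ is $T_\bullet$, its pairing with the
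weights is $\langle\chi,\nu\rangle$, and we write $t^\nu$ for $\nu(t)$.

\section{Previous results on $q$-difference modules}
\label{s:previous}

This section contains standard material. We include short proofs where we need
a statement in a particular form.

\subsection{Galois groups and $G$-systems}
\label{ss:tannaka}

Let $\EE(\OO)$ be the category of finitely generated $\OO$-modules $M$ equipped
with a $\sigma$-linear bijection $\Phi$. The system $\sigma Y=AY$ corresponds
to $\Phi=A^{-1}\sigma$, and $A$ is then called a matrix of $M$.

The ring $\OO$ is principal and its only $\sigma$-stable ideals are $0$ and
$\OO$. Applied to the annihilator of the torsion submodule, this shows that
every object is free. Applied to ideals of denominators, it shows that
extension of scalars to the fraction field $\mathbf k$ is fully faithful.
Moreover $M$ and $M\otimes\mathbf k$ have the same subobjects. So they generate
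equivalent tannakian categories and have the same Galois group. Fibre functors
over $C$ are provided by Picard--Vessiot theory \cite[ch.~1]{PS1}.

A \emph{$G$-system} over $\OO$ is an exact $C$-linear tensor functor
$\MM:\Rep(G)\to\EE(\OO)$. Let $V_0$ be a faithful representation of $G$. Since
$C$ is algebraically closed, all fibre functors on $\Rep(G)$ over $C$ are
isomorphic. By tannakian duality \cite[2.11, 2.21, 3.2]{DM}, the Galois group of
$\MM(V_0)$ is therefore identified with a closed subgroup $H\subset G$, well
defined up to conjugacy. We call it \emph{the group of $\MM$}. It has the
following properties.
\begin{itemize}
\item $\Hom(\MM(V),\MM(W))=\Hom_H(V,W)$.
\item The subobjects of $\MM(V)$ correspond to the $H$-stable subspaces of $V$.
\item For a morphism $\varphi:G\to G'$, the induced $G'$-system has group
$\varphi(H)$.
\end{itemize}
We say that $\MM$ is \emph{full} if $H=G$. The subobjects of $\MM(V)$ are then
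the $\MM(L)$, where $L\subset V$ is $G$-stable. The group $G$ is a Galois group
over $\OO$ if and only if there is a full $G$-system over $\OO$. In that case
every faithful representation of $G$ is realised.

For $\eps\in C^*$, let $L_\eps$ be the rank one module with matrix $\eps$.
Since the value of $\sigma f/f$ at $0$ lies in $q^{\Z}$, we have
$L_\eps\simeq L_{\eps'}$ if and only if $\eps/\eps'\in q^{\Z}$.

\subsection{Slopes}
\label{ss:slopes}

A module over $K$ has finitely many rational slopes. We normalise them so that
$\sigma y=z^dy$ has slope $d$. A module with only one slope is \emph{pure
isoclinic}. We use the following results of \cite{Sa1} and \cite[\S 1]{PR}.
\begin{itemize}
\item[(S1)] Simple modules are pure isoclinic. The slopes of an extension are
those of its two terms. The slopes of $M^\vee$ are the opposites of those of
$M$. The slopes of $M\otimes M'$ are the sums of a slope of $M$ and a slope of
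$M'$.
\item[(S2)] Let $t^n=z$, $p^n=q$ and $\sigma t=pt$. A module is pure isoclinic
of slope $d/n$ if and only if it admits over $K[t]=\CC(\{t\})$ a matrix
$t^d\Gamma$ with $\Gamma$ constant.
\end{itemize}
By (S2) with $n=1$, the composition factors of a pure isoclinic module of
integral slope have rank one. If the slope is $0$, they are of the form
$L_\eps$.

\subsection{Extensions}

We put $H^1(M):=M/(\Phi-1)M$ and $h^1(M):=\dim_CH^1(M)$. The connecting map of
the snake lemma identifies $\Ext^1(L_1,M)$ with $H^1(M)$. If $M$ has matrix
$A$, this space is also isomorphic to the cokernel of $\sigma-A=A(\Phi-1)$.
Over $K$, much more precise results than the following are in \cite{RSZ}.

\begin{lemm}
\label{lem:h1}
\begin{itemize}
\item[(i)] Over $\OO_\emptyset$ or $K$, one has $h^1(L_\eps)=1$ if
$\eps\in q^{\Z}$, and $h^1(L_\eps)=0$ otherwise.
\item[(ii)] Over $K$, if $M$ is pure isoclinic of positive slope, then
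$h^1(M)=0$.
\item[(iii)] Over $\OO_S$ with $S\neq\emptyset$, one has $h^1(M)=\infty$ for
every $M\neq0$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) The operator $\sigma-\eps$ multiplies $z^j$ by $q^j-\eps$. Over $K$ this
number tends to infinity as $j\to+\infty$, so division by it preserves
convergence.

(ii) The module $M$ is a direct summand of $M\otimes K[t]$. By (S2), it is
enough to solve $\sigma y-t^d\Gamma y=f$ over $K[t]$, where $d>0$. The
recursion $y_j=p^{-j}(f_j+\Gamma y_{j-d})$, with $y_j=0$ for $j\ll0$, gives a
formal solution. For large $j$ we have $\|y_j\|\leq\|f_j\|+\|y_{j-d}\|$, so it
converges.

(iii) Let $z_1\in C^*$ have its class in $S$. Let $\alpha_i,\beta_i\geq0$ be the
orders of the poles of $A,A^{-1}$ at $q^iz_1$, and put
$J:=\sum_{i\in\Z}(\alpha_i+\beta_i)<\infty$. Suppose that $\sigma y-Ay=f$,
where $y$ is rational and $f$ has no pole other than $z_1$. Let $o_i\geq0$ be
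the order of the pole of $y$ at $q^iz_1$. For $i\neq0$ we have
$o_{i+1}\leq o_i+\alpha_i$ and $o_i\leq o_{i+1}+\beta_i$. Since $o_i=0$ for
large $|i|$, we get $o_0\leq\sum_{i<0}\alpha_i$ and $o_1\leq\sum_{i>0}\beta_i$.
So the pole of $f$ has order at most $J$. Hence, for a constant vector
$v\neq0$, the vectors $(z-z_1)^{-j}v$ with $j>J$ are independent in the
cokernel of $\sigma-A$.
\end{proof}

\subsection{The group of components}

The necessity of \cA\ is known, see \cite[ch.~12]{PS1}. Let $C[\pi]$ be the
algebra of functions on $\pi$, on which $G$ acts by left translations. For a
$G$-system $\MM$, the module $\BB:=\MM(C[\pi])$ is a commutative $\OO$-algebra.
Its operator $\Phi$ is a ring automorphism extending $\sigma$, which we also
denote by $\sigma$.

\begin{lemm}
\label{lem:finite}
Let $\MM$ be a full $G$-system over $\OO$.
\begin{itemize}
\item[(i)] The group $G$ satisfies \cA. For each character $\psi$ of $\pi$, the
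module $\MM(\psi)$ is isomorphic to some $L_\eps$.
\item[(ii)] If $\OO=\OO_S$, then $\BB$ is a product of rings
$\OO_S[z^{1/n_i}]$, which $\sigma$ permutes transitively.
\end{itemize}
\end{lemm}

\begin{proof}
The trace form of $C[\pi]$ is perfect, hence so is that of $\BB$. Thus $\BB$ is
finite \'etale over $\OO$, and $\BB\otimes\mathbf k$ is a product of fields
$\mathbf k_i$. Some power $\sigma^m$ preserves each of them. We claim that
$\mathbf k_i=\mathbf k(z^{1/n_i})$. For $\mathbf k=K$ this is Puiseux's theorem.
For $\mathbf k=C(z)$, the branch points of $\mathbf k_i$ in $C^*$ form a finite
set stable under multiplication by $q^m$. So there are none, and the claim
follows.

Now $\BB$ is the integral closure of $\OO$ in $\BB\otimes\mathbf k$, and
$\BB^\sigma=C[\pi]^G=C$ by fullness. This proves (ii).

The powers of $z^{1/n_i}\in\mathbf k_i$ are eigenvectors of $\sigma^m$, with
eigenvalues of finite order in $\Eq$. Hence $\BB\otimes\mathbf k$ is spanned
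over $\mathbf k$ by eigenvectors of $\sigma$ with eigenvalues of finite order in
$\Eq$. Every irreducible representation $\psi$ of $\pi$ occurs in $C[\pi]$, and
$\MM(\psi)$ is simple. So $\MM(\psi)\simeq L_\eps$ with $\eps$ of finite order
in $\Eq$. Therefore $\pi$ is abelian and, by fullness, its dual embeds in $\Eq$.
Finally, the $n$-torsion of $\Eq$ is generated by two elements: a primitive
$n$-th root of unity and an $n$-th root of $q$.
\end{proof}

\section{The inverse problem}
\label{s:inverse}

\subsection{Known results}

In the local case, the closest result is the solution for integral slopes in
\cite[\S 6]{RS}. For arbitrary slopes, van der Put and Reversat classified the
pure modules and computed the universal formal group \cite{PR}. The pure case
treated in \S\ref{ss:pure} is a variant of their construction. The analytic
Galois group was then studied by Bugeaud \cite{Bu} and Sauloy \cite{Sa2}.

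In the global case, Etingof realised connected complex groups for small $|q|$
by means of connection matrices \cite{Et}; see also \cite[ch.~12]{PS1}. For all
$|q|\neq1$, Ramis and Sauloy realised the connected groups such that
$\dim X_a(G)\leq2$, by systems with trivial connection matrix \cite[\S 7]{RS}.
For the shift $z\mapsto z+1$, Feng has recently proved the conjecture of van
der Put and Singer that every group with cyclic $G/G^0$ occurs \cite{Fe}. His
theorem does not concern $q$-differences and does not prescribe the
singularities. For differential equations, the inverse problem with prescribed
singularities was solved by Ramis, see \cite[ch.~11]{PS2}. Mitschi and Singer
gave an algebraic treatment of the connected case \cite{MS}.

Several of our tools come from these works. The use of a dilated
$\Theta$-coweight, and the idea of combining two opposite Borel subgroups, are
due to Ramis and Sauloy. The twisted systems of \S\ref{ss:twisted} are a form
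of the descent data of \cite{PR}. Proposition \ref{prop:lift} is the difference
version of a reduction of Kovacic \cite{Ko}, also used in \cite{MS}. Excluding
proper subgroups by studying invariant lines is a method used in \cite{MS} and
\cite{Fe}.

\subsection{Linear algebraic groups: reminders and complements}

\subsubsection{Levi decomposition}
\label{sss:levi}

By Mostow's theorem \cite{Mo}, $G=U\rtimes R$, where $U=R_u(G)$ and $R$ is
reductive. Let $\fu:=\Lie U$, and let $\fa$ be an $R$-stable complement of
$[\fu,\fu]$ in $\fu$. It generates $\fu$, and the exponential identifies it
with $U/(U,U)$. We write
\begin{equation}
\label{eq:a}
\fa=\bigoplus_i V_i^{m_i},\qquad m_i\geq1,
\end{equation}
where the $V_i$ are pairwise non isomorphic irreducible representations of $R$.

The space $X_a(G)$ is dual to $\fa^{R^0}$. So \cU\ means the following: if $R^0$
acts trivially on $V_i$, then $V_i$ is the trivial representation and $m_i=1$.

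Let $Z$ be the identity component of the centre of $R^0$, so that
$R^0=Z\cdot(R^0,R^0)$. We have $\pi=R/R^0$, and the $\pi$-module
$X_m(G)\otimes\Q$ is dual to $Z_\bullet\otimes\Q$. So, under \cA, condition
\cM{0} means that $Z$ is central in $R$.

\subsubsection{Groups of Heisenberg type}

\begin{defi}
An algebraic group $P$ is \emph{of Heisenberg type} if it satisfies \cA\ and
$P^0$ is a central torus.
\end{defi}

\begin{lemm}
\label{lem:heis}
Let $P$ be of Heisenberg type. There are $n\geq1$ and $a,b\in P$ such that
$a^n=b^n=1$ and whose classes generate $P/P^0$. The commutator
$c:=bab^{-1}a^{-1}$ generates $(P,P)$, and its order $e$ divides $n$.

If $\zeta$ is a primitive $n$-th root of unity, the coweights $\nu$ of $P^0$
such that $\nu(\zeta)=c$ form a class modulo $nP^0_\bullet$. They satisfy
$e\nu\in nP^0_\bullet$.
\end{lemm}

\begin{proof}
As $P^0$ is central and divisible, each component of $P$ contains an element of
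finite order. This gives $a$, $b$ and $n$. All commutators lie in $P^0$, so they
are central and the commutator map is bimultiplicative. Hence $c$ generates
$(P,P)$ and $c^n=1$. Finally, $\nu\mapsto\nu(\zeta)$ is an isomorphism from
$P^0_\bullet/nP^0_\bullet$ onto the $n$-torsion of $P^0$.
\end{proof}

The next lemma supplies a substitute for the maximal torus in a non connected
group.

\begin{lemm}
\label{lem:P}
Let $R$ be a reductive group satisfying \cA. Let $T\subset B$ be a maximal
torus and a Borel subgroup of $R^0$, and let $\mathcal N$ be the normaliser in
$R$ of the pair $(T,B)$. Then $\mathcal N/T=\pi$. There is a subgroup
$P\subset\mathcal N$ of Heisenberg type which meets every component of $R$ and
satisfies $P^0=(T^\pi)^0$.
\end{lemm}

\begin{proof}
The group $R^0$ acts transitively on such pairs, with stabiliser $T$. So
$\mathcal N/T=\pi$, and $\pi$ acts on $T$. The torus $T_0:=(T^\pi)^0$ is central
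in $\mathcal N$. Let $a,b\in\mathcal N$ lift generators of $\pi$; then
$c:=bab^{-1}a^{-1}\in T$. If $a,b$ are replaced by $xa,yb$ with $x,y\in T$,
then $c$ is multiplied by
\[
(bxb^{-1})x^{-1}\cdot y\,(aya^{-1})^{-1}.
\]
These elements form a subtorus $T_1$, with Lie algebra
$(b-1)\mathfrak t+(a-1)\mathfrak t$, where $\mathfrak t:=\Lie T$. This subspace
is a complement of $\mathfrak t^\pi$, so $T=T_0T_1$. We may therefore assume
that $c\in T_0$.

The images of $a$ and $b$ in $\mathcal N/T_0$ now commute. Their $|\pi|$-th
powers therefore lie in $(T/T_0)^\pi$. This group is finite, because its Lie
algebra is zero. Thus $a$ and $b$ generate a finite abelian subgroup of
$\mathcal N/T_0$, and we take its preimage for $P$.
\end{proof}

\subsection{Twisted systems}
\label{ss:twisted}

Fix $n\geq1$, a primitive $n$-th root of unity $\zeta$, and $p\in C^*$ with
$p^n=q$. Put $\OO':=\OO[t]$, where $t^n=z$. We extend $\sigma$ by $\sigma t=pt$,
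and we let $\tau$ be the $\OO$-automorphism such that $\tau t=\zeta t$. These
two automorphisms commute, and $\sigma^nt=qt$.

Let $b\in G$ satisfy $b^n=1$. For $V\in\Rep(G)$, put
\[
V^b:=\{y\in V\otimes\OO'\mid\tau y=by\}
=\bigoplus_{j=0}^{n-1}\ker(b-\zeta^j)\otimes t^j\OO .
\]
Since $t$ is a unit, $V^b\otimes_\OO\OO'=V\otimes\OO'$. So $V\mapsto V^b$ is an
exact tensor functor. The module $V^b$ is preserved by $\sigma$ and by the
group
\[
G(\OO')^b:=\{A\in G(\OO')\mid\tau A=bAb^{-1}\}.
\]
Each $A\in G(\OO')^b$ thus defines a $G$-system over $\OO$:
\[
\MM_A(V):=(V^b,A^{-1}\sigma).
\]
For a finite interval $I\subset\Z$, let $V^b_I$ be the space of elements of
$V^b$ of the form $\sum_{j\in I}v_jt^j$, with $v_j\in V$. If $I$ has $\ell n$
elements, then $\dim_CV^b_I=\ell\dim V$.

\begin{lemm}
\label{lem:test}
Assume that $\pi$ is abelian and generated by the classes of $a,b\in G$, where
$a^n=b^n=1$. Let $A\in G(\OO')^b\cap G^0(\OO')a$, and let $H$ be the group of
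$\MM_A$. Put $A^{[n]}:=\sigma^{n-1}(A)\cdots\sigma(A)A\in G^0(\OO')$.
\begin{itemize}
\item[(i)] One has $HG^0=G$.
\item[(ii)] If $\chi\in X_m(G)$ is trivial on $H\cap G^0$, then
$\chi(A^{[n]})=f(qt)/f(t)$ for some non zero $f\in\OO'$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Let $\psi$ be a character of $\pi$ which is trivial on $H$. Then
$\MM_A(\psi)$ has a non zero fixed vector. This is an element $y\in\OO'$ such
that $\sigma y=\psi(a)y$ and $\tau y=\psi(b)y$. If $y$ has order $j$ at $t=0$,
we get $p^j=\psi(a)$ and $\zeta^j=\psi(b)$. As $p$ is not a root of unity,
$j=0$, and $\psi$ is trivial.

(ii) Let $V$ be the representation of $G$ induced from $\chi$. Its restriction
to $G^0$ is a sum of conjugates of $\chi$. By (i) these are conjugates under
$H$, so they are trivial on $H\cap G^0$. As $H/(H\cap G^0)=\pi$, the $H$-module
$V$ is isomorphic to a representation $W$ of $\pi$. Hence
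$\MM_A(W)\simeq\MM_A(V)$. This gives an isomorphism
$F:W\otimes\OO'\to V\otimes\OO'$ such that $\sigma(F)A=AF$. Since $A^{[n]}$
acts trivially on $W$, iteration gives $\sigma^n(F)=A^{[n]}F$. Compose $F$ with
a $G^0$-equivariant projection of $V$ onto $\chi$, and take for $f$ a non zero
entry of the resulting row.
\end{proof}

\subsection{Lifting through the unipotent radical}

We keep the notations of \S\ref{sss:levi}.

\begin{prop}
\label{prop:lift}
\begin{itemize}
\item[(i)] If $\MM$ is a full $G$-system, then $m_i\leq h^1(\MM(V_i))$ for all
$i$.
\item[(ii)] Let $b\in R$, and let $A\in R(\OO')^b$ define a full $R$-system. Let
$X\in\fa^b$ have components $f_{ij}\in V_i^b$, $1\leq j\leq m_i$, in the
decomposition \eqref{eq:a}. Assume that, for each $i$, the classes of
$f_{i1},\dots,f_{im_i}$ in $H^1(\MM_A(V_i))$ are linearly independent. Then
$A\exp X$ defines a full $G$-system.
\end{itemize}
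\end{prop}

\begin{proof}
Each $\varphi\in\Hom_R(\fa,V_i)$ gives a morphism $G\to V_i\rtimes R$. The
latter group acts on $V_i\oplus C$, an element $v\in V_i$ acting by
$(w,x)\mapsto(w+xv,x)$. We get an extension of representations of $G$:
\[
0\to V_i\to E_\varphi\to C\to0 .
\]

(i) The class of $E_\varphi$ depends linearly on $\varphi$. If $E_\varphi$
splits, then $U$ acts trivially on it and $\varphi=0$. By fullness, $E_\varphi$
splits as soon as $\MM(E_\varphi)$ does. So $\Hom_R(\fa,V_i)$, which has
dimension $m_i$, embeds in $H^1(\MM(V_i))$.

(ii) The element $A\exp X$ lies in $G(\OO')^b$, and the group $H$ of the
associated system maps onto $R$. Suppose that $H\neq G$. Then $H\cap U\neq U$.
As $U$ is nilpotent, the image of $H\cap U$ in $U/(U,U)=\fa$ is a proper
subspace. It is stable under $H$, hence under $R$. So it is killed by some non
zero $\varphi\in\Hom_R(\fa,V_i)$. By Schur's lemma, $f:=\varphi(X)$ is a non
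trivial linear combination of $f_{i1},\dots,f_{im_i}$.

The image of $H$ in $V_i\rtimes R$ meets $V_i$ trivially, so it is isomorphic
to $R$. Hence $E_\varphi$ splits as a representation of $H$, and
$\MM_{A\exp X}(E_\varphi)$ has a fixed vector $(y,1)$ with $y\in V_i^b$. This
means that $\sigma y=A(y+f)$, that is, $f=A^{-1}\sigma y-y$. This contradicts
the independence of the classes.
\end{proof}

\section{The local inverse problem}
\label{s:local}

\subsection{The pure case}
\label{ss:pure}

The following construction will serve over $K$ and over $\OO_\emptyset$.

Let $P$ be of Heisenberg type. Take $a,b,c,n,\zeta$ as in lemma \ref{lem:heis},
and a coweight $\nu$ of $P^0$ such that $\nu(\zeta)=c$. Choose $\delta\in P^0$
such that $\chi(\delta)$ has infinite order in $\Eq$ for every non trivial
weight $\chi$ of $P^0$. This is possible because $\Q^*$, and hence $\Eq$, has
infinite rank. Put
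\begin{equation}
\label{eq:D}
\gamma:=\delta a,\qquad D:=t^\nu\gamma .
\end{equation}
We have $\tau D=cD=bDb^{-1}$, so $D\in P(\OO')^b$.

\begin{prop}
\label{prop:pure}
Let $\OO$ be $K$ or $\OO_\emptyset$.
\begin{itemize}
\item[(i)] If a weight $\chi$ of $P^0$ satisfies $\chi(D^{[n]})=f(qt)/f(t)$ for
a non zero Laurent series $f$, then $\chi$ is trivial. The $P$-system $\MM_D$
is full.
\item[(ii)] Let $V$ be a representation of $P$ on which $t^\nu$ acts as the
scalar $t^k$. Assume that $k\neq0$, and that $k<0$ if $\OO=K$. If the interval
$I$ has at most $|k|$ elements, then $V^b_I\to H^1(\MM_D(V))$ is injective.
\end{itemize}
\end{prop}

\begin{proof}
(i) We have $D^{[n]}=\nu(p^{n(n-1)/2}t^n)\,\delta^n$. The series $f(qt)/f(t)$
has order $0$, and its constant term lies in $q^{\Z}$. Hence
$\langle\chi,\nu\rangle=0$ and $\chi(\delta)^n\in q^{\Z}$, so $\chi$ is trivial.
By lemma \ref{lem:test}, the group of $\MM_D$ contains $P^0$ and meets every
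component of $P$.

(ii) Suppose that $t^{-k}\gamma^{-1}\sigma y-y=f\in V^b_I$, where
$y=\sum y_jt^j\in V^b$. We first show that $y$ is a Laurent polynomial, which
needs a proof only for $\OO=K$. In that case $y_{j+|k|}=p^j\gamma^{-1}y_j$ for
all large $j$. As $|p|>1$, a non zero $y_j$ with $j$ large would make $y$
diverge.

If $y\neq0$, let $j_0\leq j_1$ be its extreme exponents. Those of $f$ are then
$\min(j_0,j_0-k)$ and $\max(j_1,j_1-k)$. They differ by at least $|k|$, so they
cannot both lie in $I$. Hence $y=0$ and $f=0$.
\end{proof}

\subsection{The general case}

\subsubsection{Necessary conditions}

\begin{theo}
\label{th:locnec}
Let $G$ be the Galois group of a module $M$ over $K$. Then $G$ satisfies \cA,
\cM{0}, \cU\ and \cT, and $R=G/R_u(G)$ is of Heisenberg type. If the slopes of
$M$ lie in $\frac1r\Z$, the order of $(R,R)$ divides $r$.
\end{theo}

\begin{proof}
Let $\MM$ be the full $G$-system attached to $M$. Condition \cA\ is lemma
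\ref{lem:finite}.

Let $V$ be an irreducible representation of $R$. The module $\MM(V)$ is simple,
hence pure isoclinic of some slope $\mu(V)$. Then $\MM(V\otimes V^\vee)$ has
slope $0$, so its composition factors have rank one. As $R$ is reductive,
$V\otimes V^\vee$ is a sum of characters. Therefore $(R,R)$ acts on $V$ by
scalars, of determinant one. Applying this to the constituents of a faithful
representation, we see that $(R,R)$ is finite. Its connected subgroup $(R,R^0)$
is then trivial. So $R^0$ is a central torus: $R$ is of Heisenberg type, $G^0$
is solvable and \cM{0} holds.

The torus $R^0$ acts on $V$ through a weight $\chi_V$, and every weight of $R^0$
arises in this way. If $\chi_V=\chi_W$, then $V\otimes W^\vee$ is a
representation of $\pi$, so $\mu(V)=\mu(W)$ by lemma \ref{lem:finite}. If $W$ is
a constituent of $V\otimes V'$, then $\chi_W=\chi_V\chi_{V'}$ and
$\mu(W)=\mu(V)+\mu(V')$. Hence there is $\eta\in R^0_\bullet\otimes\Q$ such that
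\[
\mu(V)=\langle\chi_V,\eta\rangle\quad\text{for every irreducible }V .
\]
By proposition \ref{prop:lift}~(i) and lemma \ref{lem:h1}, there are only two
possibilities for a constituent $V_i$ of $\fa$: either
$\langle\chi_{V_i},\eta\rangle<0$, or $V_i$ is trivial and $m_i=1$. This gives
\cU. Since $\fa$ generates $\fu$, every non trivial weight of the maximal torus
$R^0$ in $\Lie G$ is a product of non trivial weights $\chi_{V_i}$. So it is
negative on $\eta$. Clearing the denominator of $\eta$, we get \cT.

Finally, assume that the slopes of $M$ lie in $\frac1r\Z$. By (S1), so does each
$\mu(V)$. Then $\MM(V^{\otimes r})$ has integral slope, so $V^{\otimes r}$ is a
sum of characters. The scalars by which $(R,R)$ acts on $V$ are therefore
$r$-th roots of unity. As $(R,R)$ is cyclic by lemma \ref{lem:heis}, its order
divides $r$.
\end{proof}

\subsubsection{Sufficient conditions}

\begin{theo}
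\label{th:locsuf}
Let $G=U\rtimes R$ satisfy \cA, \cM{0}, \cU\ and \cT. Then $R$ is of Heisenberg
type. If $e$ is the order of $(R,R)$, then $G$ is the Galois group of a module
over $K$ whose slopes lie in $\frac1e\Z$.
\end{theo}

\begin{proof}
The group $R^0$ is a torus by \cT, and it is central in $R$ by \cM{0}. So $R$
is of Heisenberg type, and we apply \S\ref{ss:pure} to $P=R$. Maximal tori being
conjugate, we may take $T=R^0$ in \cT.

Let $\chi_i$ be the weight of $R^0$ in $V_i$. Adding to $\nu$ a large multiple of
$n\eta$ does not change $\nu(\zeta)$. We may thus assume that
$\langle\chi_i,\nu\rangle\leq-nm_i$ whenever $\chi_i$ is non trivial. For these
$i$, proposition \ref{prop:pure}~(ii) gives $h^1(\MM_D(V_i))\geq m_i$. If
$\chi_i$ is trivial, the same inequality follows from \cU\ and lemma
\ref{lem:h1}~(i). By propositions \ref{prop:pure}~(i) and \ref{prop:lift}~(ii),
there is $X\in\fa^b$ such that $\MM:=\MM_{D\exp X}$ is a full $G$-system.

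The composition factors of a representation of $G$ are irreducible
representations $V$ of $R$. For these, $\MM(V)=\MM_D(V)$ has slope
$\langle\chi_V,\nu\rangle/n$ by (S2). This number lies in $\frac1e\Z$ by lemma
\ref{lem:heis}.
\end{proof}

Theorems \ref{th:locnec} and \ref{th:locsuf} together prove theorem A.

\begin{exem}
Let $\omega$ be a primitive $r$-th root of unity. Let $R\subset\GL_r(\CC)$ be
generated by the scalars, the matrix
$\operatorname{diag}(1,\omega,\dots,\omega^{r-1})$ and the cyclic permutation
matrix. For every $m\geq0$, the group $(\CC^r)^m\rtimes R$ is a local Galois
group. In any realisation, the common denominator of the slopes is a multiple
of $r$.
\end{exem}

\section{The global inverse problem}
\label{s:global}

In this section, $C$ and $q$ are as in theorem B.

\subsection{Singular points}

We first check that only the classes of the singular points matter.

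\begin{lemm}
\label{lem:points}
Let $\Sigma\subset C^*$ have image $S$ in $\Eq$. A module over $C(z)$ has a
matrix with all its singular points in $\Sigma$ if and only if it comes from
$\EE(\OO_S)$.
\end{lemm}

\begin{proof}
The condition is clearly necessary. Conversely, let $A\in\GL_N(\OO_S)$. We may
assume that $\Sigma\to S$ is bijective. For $x\in C^*$, let
$\LL_x\subset C(z)^N$ be the lattice of vectors regular at $x$. The point $x$ is
non singular if and only if $\Phi(\LL_{qx})=\LL_x$.

For $x=q^jx_0$ with $x_0\in\Sigma$, put $\LL'_x:=\Phi^i(\LL_{q^ix})$, where
$i\gg0$ if $j\geq1$, and $i\ll0$ if $j\leq0$. For all other $x$, put
$\LL'_x:=\LL_x$. As $A$ has finitely many singular points, these lattices are
well defined, and $\LL'_x=\LL_x$ for all but finitely many $x$. So
$\bigcap_x\LL'_x$ is a free $\OO_\emptyset$-module of rank $N$ whose
localisations are the $\LL'_x$. By construction $\Phi(\LL'_{qx})=\LL'_x$ for
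$x\notin\Sigma$. A basis of this module therefore gives the required matrix.
\end{proof}

\subsection{Necessary conditions}

\begin{theo}
\label{th:globnec}
Let $G$ be a Galois group over $\OO_S$. Then $G$ satisfies \cA\ and \cM{|S|}.
If $S=\emptyset$, it also satisfies \cU.
\end{theo}

\begin{proof}
Let $\MM$ be a full $G$-system over $\OO_S$. Condition \cA\ is lemma
\ref{lem:finite}.

Assume that $S=\emptyset$ and that $R^0$ acts trivially on $V_i$. Then $V_i$ is a
character of $\pi$ and $\MM(V_i)\simeq L_\eps$. Proposition \ref{prop:lift}~(i)
and lemma \ref{lem:h1}~(i) force $\eps\in q^{\Z}$ and $m_i=1$. By fullness,
$V_i$ is trivial. This is \cU.

It remains to prove \cM{|S|}. Right translations define an action of $\pi$ on
$\BB=\MM(C[\pi])$. It commutes with $\sigma$, and $\BB^\pi=\OO_S$. We shall
embed $X_m(G)$ in the $\pi$-module
\[
\mathcal P:=\BB^*/\{\sigma f/f\mid f\in\BB^*\},
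\]
and then study $\mathcal P$ by means of divisors.

\smallskip
\emph{The embedding.} For $\chi\in X_m(G)$, let $W_\chi$ be the space of
functions $f$ on $G$ such that $f(gh)=\chi(h)f(g)$ for all $h\in G^0$. It is a
representation of $G$ under left translations, and $W_1=C[\pi]$. Multiplication
gives isomorphisms $W_\chi\otimes_{C[\pi]}W_{\chi'}\simeq W_{\chi\chi'}$. Right
translation by $g\in G$ gives isomorphisms $W_\chi\simeq W_{g\chi}$, compatible
with products.

It follows that $\MM(W_\chi)$ is an invertible $\BB$-module. By lemma
\ref{lem:finite}~(ii), $\BB$ is a product of principal domains, so this module
has a generator $y_\chi$. Write $\Phi y_\chi=u_\chi y_\chi$, with
$u_\chi\in\BB^*$. The class $[u_\chi]\in\mathcal P$ does not depend on
$y_\chi$, and $\chi\mapsto[u_\chi]$ is a $\pi$-equivariant homomorphism. If
$[u_\chi]=1$, then $\MM(W_\chi)$ has a non zero fixed vector. By fullness,
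$W_\chi$ contains a non zero constant function, so $\chi=1$. Thus the
homomorphism is injective.

\smallskip
\emph{Divisors.} Let $\BB_0=\prod_{i=1}^mC[z^{\pm1/n_i}]$ be the integral
closure of $\OO_\emptyset$ in $\BB$. It is stable under $\sigma$ and $\pi$. Let
$\mathcal Y$ be the set of its maximal ideals which lie over points of $C^*$
with class in $S$. Taking divisors gives an exact sequence
\[
1\to\BB_0^*\to\BB^*\to\Z^{(\mathcal Y)}\to0 .
\]
Passing to coinvariants under $\sigma$, we get an exact sequence of
$\pi$-modules
\[
\BB_0^*\to\mathcal P\to\Z^{(\mathcal Y/\sigma)}\to0 .
\]
Since $\BB_0^\pi=\OO_\emptyset$, the group $\pi$ is transitive on the ideals
lying over a given point. Its orbits in $\mathcal Y/\sigma$ are therefore
indexed by $S$. A transitive permutation representation of an abelian group is
multiplicity free. So each character of $\pi$ has multiplicity at most $|S|$ in
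$C^{(\mathcal Y/\sigma)}$.

It is now enough to show that $\pi$ acts trivially on the kernel of
$X_m(G)\to\Z^{(\mathcal Y/\sigma)}$. Let $\chi$ lie in this kernel, so that
$[u_\chi]=[u]$ with $u\in\BB_0^*$. Some positive power $v$ of $u$ has the form
$(\eps_iz^{d_i})_i$, with $\eps_i\in C^*$ and $d_i\in\Z$. For $w\in\BB^*$, put
$\mathrm N(w):=w\,\sigma(w)\cdots\sigma^{m-1}(w)$, whose class is $[w]^m$.
Since $\sigma$ permutes the $m$ factors cyclically,
$\mathrm N(v)=z^{\sum d_i}(\eps'_i)_i$ with $\eps'_i\in C^*$. For the same
reason, $\mathrm N(\mathrm N(v))$ lies in $C^*z^{\Z}$, so it is fixed by $\pi$.
By injectivity, a positive power of $\chi$ is fixed by $\pi$. As $X_m(G)$ is
torsion free, $\chi$ itself is fixed.
\end{proof}

\subsection{Glueing two opposite Borel subgroups}
\label{ss:glue}

Here the base ring is $\OO_\emptyset$, so that $\OO'=C[t,t^{-1}]$.

Let $R$ be a reductive group satisfying \cA. Take $T$, $B$ and $P$ as in lemma
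\ref{lem:P}, and $a,b,c,n,\zeta,\gamma$ as in \S\ref{ss:pure} for the group $P$.
The classes of $a$ and $b$ generate $\pi$. Let $U^+$ and $U^-$ be the unipotent
radicals of $B$ and of the opposite Borel subgroup. They are normalised by $P$,
and we put $P^\pm:=U^\pm\rtimes P$. The sum $\rho$ of the positive coroots is
fixed by $\pi$, so it is a coweight of $P^0$. It satisfies
$\langle\alpha,\rho\rangle\geq2$ for every positive root $\alpha$.

\begin{prop}
\label{prop:glue}
Let $m\geq1$, and let $\mathcal V$ be a finite set of representations of $R$ on
each of which $P^0$ acts non trivially. There exist $D=t^\nu\gamma$ as in
\eqref{eq:D} and $u^\pm\in U^\pm(C[t])$ such that $A:=u^-Du^+$ lies in
$R(\OO')^b$ and:
\begin{itemize}
\item[(i)] the group of $\MM_A$ contains $(R^0,R^0)$;
\item[(ii)] $h^1(\MM_A(V))\geq m$ for every $V\in\mathcal V$.
\end{itemize}
\end{prop}

The proof occupies the rest of this subsection.

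\subsubsection{A family of systems}

Let $\fa^+$ be the sum of the root spaces of the simple roots, and $\fa^-$ that
of their opposites. These are $P$-stable complements of the derived algebras of
$\Lie U^\pm$. Fix an integer $\ell\geq\max(1,\dim\fa^\pm)$, and put
\[
I:=\{1,\dots,\ell n\},\qquad\kappa:=-\ell n\rho .
\]
For each $V\in\mathcal V$, choose a non trivial weight $\chi_V$ of $P^0$ in $V$.
The rational coweights of $P^0$ which are negative on all positive roots form an
open cone containing $-\rho$. So this cone contains a coweight $\eta$ such that
all $\langle\chi_V,\eta\rangle$ are non zero. Start from any $\nu$ with
$\nu(\zeta)=c$ and add to it a large multiple of $n\eta$. We then have, for all
positive roots $\alpha$ and all $V\in\mathcal V$:
\begin{equation}
\label{eq:ineq}
\langle\alpha,\kappa\rangle<-\ell n,\qquad
\langle\alpha,\nu-\kappa\rangle<-\ell n,\qquad
|\langle\chi_V,\nu\rangle|\geq mn .
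\end{equation}

Decompose $\fa^\pm$ into irreducible representations of $P$. A constituent $E$
has multiplicity at most $\ell$, while $\dim E^b_I\geq\ell$. We can therefore
choose $X^\pm\in(\fa^\pm)^b_I$ whose components along the copies of each $E$ are
linearly independent in $E^b_I$. For $x=(x_+,x_-)\in C^2$, put
\[
u_x^\pm:=\exp(x_\pm X^\pm),\qquad A_x:=u_x^-Du_x^+ .
\]
All these elements lie in $R(\OO')^b$.

\begin{lemm}
\label{lem:ends}
The element $A_{(1,0)}$ defines a full $P^+$-system, and $A_{(0,1)}$ defines a
full $P^-$-system.
\end{lemm}

\begin{proof}
We have $A_{(1,0)}=D\exp X^+$ and $A_{(0,1)}=D\exp(\Ad(D^{-1})X^-)$. On a
constituent $E$ of $\fa^\pm$, the element $t^\nu$ acts as a scalar $t^k$, and
$|k|>\ell n$ by \eqref{eq:ineq}. Moreover $\Ad(D^{-1})$ maps $E^b_I$ injectively
into $E^b_{I-k}$. By proposition \ref{prop:pure}, both spaces embed in
$H^1(\MM_D(E))$ and $\MM_D$ is full. So proposition \ref{prop:lift}~(ii)
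applies.
\end{proof}

\subsubsection{Leading terms}

The elements $u_x^\pm$ are polynomial in $t$, with value $1$ at $t=0$. At
infinity, since $t^\kappa$ commutes with $D$, we have
\begin{equation}
\label{eq:infty}
t^{-\kappa}A_xt^\kappa=g_xD,\qquad
g_x:=\exp\bigl(x_-\Ad(t^{-\kappa})X^-\bigr)
\exp\bigl(x_+\Ad(t^{\nu-\kappa}\gamma)X^+\bigr).
\end{equation}
The exponents of $t$ in the two arguments are of the form
$j+\langle\alpha,\kappa\rangle$ and $j+\langle\alpha,\nu-\kappa\rangle$, with
$j\in I$ and $\alpha>0$. They are negative by \eqref{eq:ineq}. So $g_x$ is
polynomial in $t^{-1}$, with value $1$ at $t=\infty$.

Let $V$ be any representation of $R$. We write $V(k)$ for the subspace on which
$t^\nu$ acts as $t^k$; it is stable under $P$. For $y\in V\otimes C[t,t^{-1}]$,
let $\ord y$ be the lowest exponent of $t$ in $y$, and let $\deg_\kappa y$ be
the highest exponent of $t$ in $t^{-\kappa}y$. We put $\ord0=+\infty$ and
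$\deg_\kappa0=-\infty$.

\begin{lemm}
\label{lem:leading}
Let $y\neq0$, $\eps\in C^*$, $k\in\Z$, and put $f:=\eps t^k\sigma y-A_xy$.
\begin{itemize}
\item[(i)] If $\ord f>k+\ord y$, then the lowest coefficient of $y$ lies in
$V(k)$, and $\eps p^{\ord y}$ is an eigenvalue of $\gamma$ on $V$.
\item[(ii)] If $\deg_\kappa f<k+\deg_\kappa y$, then $\eps p^{\deg_\kappa y}$ is
an eigenvalue of $\kappa(p)^{-1}\gamma$ on $V$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Let $vt^j$ be the lowest term of $y$. It is also the lowest term of
$w:=u_x^+y$. By hypothesis, the lowest term of $A_xy=u_x^-Dw$, and hence of
$Dw$, is $\eps p^jvt^{j+k}$.

Suppose that the component $v'$ of $v$ in some $V(k')$ is non zero. Then the
component of $Dw$ in $V(k')$ has lowest term $\eps p^jv't^{j+k}$. But $D$ acts on
$V(k')$ as $t^{k'}\gamma$, so this lowest term is also $\gamma v't^{j+k'}$.
Hence $k'=k$, $v=v'$ and $\gamma v=\eps p^jv$.

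(ii) Put $w:=t^{-\kappa}y$, and let $vt^j$ be its highest term. By
\eqref{eq:infty},
\[
t^{-\kappa}f=\eps t^k\kappa(p)\,\sigma w-g_xDw .
\]
So the highest term of $Dw$ is $\eps p^j\kappa(p)vt^{j+k}$. Since $\kappa(p)$
preserves each $V(k')$, the same comparison of components gives $v\in V(k)$ and
$\gamma v=\eps p^j\kappa(p)v$.
\end{proof}

\subsubsection{The group of a general member}

We prove assertion (i) of proposition \ref{prop:glue}. Let $\fr:=\Lie R$. In
the exterior algebra $\bigwedge\fr$, let $W$ be an $R$-stable complement of the
subspace of $R^0$-invariants.

\begin{lemm}
\label{lem:noline}
For $x$ in a non empty Zariski open subset of $C^2$, the module $\MM_{A_x}(W)$
has no subobject of rank one.
\end{lemm}

\begin{proof}
The units of $\OO_\emptyset$ are monomials. So the subobjects of rank one are
exactly the submodules generated by the non zero solutions $y\in W^b$ of the
equations
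\begin{equation}
\label{eq:line}
\eps t^k\sigma y=A_xy,\qquad\eps\in C^*,\quad k\in n\Z .
\end{equation}
Multiplying $y$ by a power of $z$, which only changes $\eps$, we may assume that
$0\leq\ord y<n$. By lemma \ref{lem:leading}~(i), the pair $(\eps,k)$ then lies
in a finite set independent of $x$. As $p$ is not a root of unity, lemma
\ref{lem:leading}~(ii) bounds $\deg_\kappa y$ independently of $x$. So $y$ lies
in a finite dimensional subspace $F\subset W^b$ independent of $x$.

For each of these pairs $(\eps,k)$, let $\Xi_{\eps,k}$ be the set of $x$ such
that \eqref{eq:line} has a non zero solution in $F$. It is Zariski closed,
because \eqref{eq:line} is a finite linear system on $F$ with coefficients
polynomial in $x$. It is enough to show that $\Xi_{\eps,k}\neq C^2$.

Suppose that $(1,0)\in\Xi_{\eps,k}$, and let $y$ be a solution. By lemma
\ref{lem:ends}, $y$ generates $L^b$ for some $P^+$-stable line $L\subset W$. By
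lemma \ref{lem:leading}~(i), $L\subset W(k)$. On the other hand, $L$ is fixed by
the unipotent group $U^+$. The space $W^{U^+}$ is spanned by highest weight
vectors for $R^0$. Their weights are dominant and belong to the root lattice;
they are non zero because $W^{R^0}=0$. So they are non empty sums of positive
roots, and they are negative on $\nu$. Hence $k<0$.

In the same way, $(0,1)\in\Xi_{\eps,k}$ implies $k>0$. So $\Xi_{\eps,k}$ misses
at least one of these two points.
\end{proof}

Fix $x$ as in the lemma. Put $A:=A_x$ and $u^\pm:=u_x^\pm$. Let $H$ be the group
of $\MM_A$ and $\fh$ its Lie algebra. The space $W$ contains no $H$-stable line.
Projecting onto $W$, we see that
\begin{equation}
\label{eq:fixed}
\text{every $H$-stable line of $\textstyle\bigwedge\fr$ consists of
$R^0$-invariant vectors.}
\end{equation}
Applied to $\bigwedge^{\dim\fh}\fh$, this shows that $\fh$ is stable under
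$R^0$. By lemma \ref{lem:test}~(i), it is stable under $HR^0=R$. Write
$\fr=\fh\oplus\mathfrak c$, with $\mathfrak c$ stable under $R$. Both summands
are ideals, so $H^0$ acts trivially on $\mathfrak c$.

Since $H$ is a Galois group, $H/H^0$ is abelian by lemma \ref{lem:finite}. So
$\mathfrak c$ is spanned by $H$-stable lines. By \eqref{eq:fixed}, $\mathfrak c$
is central in $\fr$. Hence $[\fr,\fr]\subset\fh$, which proves (i).

\subsubsection{A lower bound for $h^1$}

We prove assertion (ii). Let $V\in\mathcal V$ and $k:=\langle\chi_V,\nu\rangle$,
so that $V(k)\neq0$ and $|k|\geq mn$. For $j>0$, put
\[
F_j:=\{y\in V^b\mid\ord y\geq-j,\ \deg_\kappa y\leq j\},\qquad
F'_j:=\{y\in F_j\mid Ay\in F_j\}.
\]
The space $F_j$ is finite dimensional and stable under $\sigma$.

Take $j$ so large that no $p^i$ with $|i|>j$ is an eigenvalue of $\gamma$ or of
$\kappa(p)^{-1}\gamma$ on $V$. Let $y\in V^b$ satisfy $\sigma y-Ay\in F_j$.
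Lemma \ref{lem:leading}, applied with the pair $(1,0)$ in place of $(\eps,k)$,
excludes $\ord y<-j$ and $\deg_\kappa y>j$. So $y\in F_j$, and then $y\in F'_j$.
Thus the image of $\sigma-A$ meets $F_j$ in $(\sigma-A)F'_j$, and
\[
h^1(\MM_A(V))\geq\dim F_j-\dim F'_j .
\]
It remains to find, for large $j$, a subspace of $F_j$ of dimension at least $m$
which meets $F'_j$ trivially.

If $k<0$, let $J:=\{-j,\dots,-j+mn-1\}$ and consider the vectors
$y=(u^+)^{-1}w$, with $w\in V(k)^b_J$. They lie in $F_j$ when $j$ is large. If
$w\neq0$, then
\[
\ord(Ay)=\ord(u^-Dw)=k+\ord w<-j .
\]

If $k>0$, let $J:=\{j-mn+1,\dots,j\}$ and consider the vectors $y=t^\kappa w$,
with $w\in V(k)^b_J$. They lie in $V^b$, because $\kappa$ is divisible by $n$ and
$t^\kappa$ commutes with $b$. They lie in $F_j$ when $j$ is large. If $w\neq0$,
then $t^{-\kappa}Ay=g_xDw$ gives
\[
\deg_\kappa(Ay)=k+\deg_\kappa y>j .
\]

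In both cases the subspace has dimension $m\dim V(k)\geq m$. This ends the proof
of proposition \ref{prop:glue}. \qed

\subsection{Sufficient conditions}

\begin{theo}
\label{th:globsuf}
Let $S\subset\Eq$. Assume that $G$ satisfies \cA\ and \cM{|S|}, and also \cU\ if
$S=\emptyset$. Then $G$ is a Galois group over $\OO_S$.
\end{theo}

\begin{proof}
We use the notations $G=U\rtimes R$, $V_i$, $m_i$, $Z$ of \S\ref{sss:levi}, and
those of \S\ref{ss:glue} for $R$. Apply proposition \ref{prop:glue}, with $m$ at
least equal to all the $m_i$, to the set $\mathcal V$ of those $V_i$ on which
$P^0$ acts non trivially. We obtain $A=u^-Du^+$. By \S\ref{ss:tannaka}, the group
of $\MM_A$ is the same over $\OO_S$ as over $\OO_\emptyset$.

\smallskip
\emph{Definition of a central factor.} Decompose the $\Q[\pi]$-module
$Z_\bullet\otimes\Q$ as $(Z_\bullet\otimes\Q)^\pi\oplus Y$. By \cM{|S|}, each
character of $\pi$ has multiplicity at most $|S|$ in $Y\otimes C$. The group
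algebra $\Q[\pi]$ is a product of fields. So $Y$ is generated over it by
finitely many coweights $\lambda_1,\dots,\lambda_s$ of $Z$, with $s\leq|S|$.

Choose $z_1,\dots,z_s\in C^*$ with distinct classes in $S$, and $t_i$ such that
$t_i^n=z_i$. Put
\[
\Lambda:=\prod_{i=1}^s\prod_{j=0}^{n-1}
(b^j\lambda_i)\bigl(1-\zeta^{-j}t/t_i\bigr).
\]
Each $1-\zeta^{-j}t/t_i$ divides $1-z/z_i$, so it is a unit of $\OO_S[t]$. Thus
$\Lambda\in Z(\OO_S[t])$. Shifting the index $j$ shows that
$\tau\Lambda=b\Lambda b^{-1}$. So $A':=\Lambda A$ defines an $R$-system over
$\OO_S$. Let $H'$ be its group.

\smallskip
\emph{This system is full.} By lemma \ref{lem:test}~(i), $H'R^0=R$. The elements
$A$ and $A'$ have the same image in $R/Z$. By proposition \ref{prop:glue}~(i), it
follows that $(H'\cap R^0)Z=R^0$. Taking commutators, we get
$H'\supset(R^0,R^0)$. Since $R^0/(R^0,R^0)$ is a torus, it remains to show that
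a character $\chi$ of $R^0$ which is trivial on $H'\cap R^0$ is trivial.

By lemma \ref{lem:test}~(ii), $\chi(A'^{[n]})=f(qt)/f(t)$ for some
$f\in C(t)^*$. Modulo $(R^0,R^0)$ we have $A'\equiv\Lambda D$, and $D$ acts on
$Z$ by conjugation as $a$ does. Therefore
\begin{equation}
\label{eq:central}
\frac{f(qt)}{f(t)}=\chi(D^{[n]})\prod_{i=1}^s\prod_{j,l=0}^{n-1}
\bigl(1-\zeta^{-j}p^lt/t_i\bigr)^{\langle\chi,\,a^{n-1-l}b^j\lambda_i\rangle},
\end{equation}
where $\chi(D^{[n]})$ is a monomial.

The points $\zeta^jp^{-l}t_i$ are pairwise distinct modulo $q^{\Z}$. Indeed,
suppose that $\zeta^jp^{-l}t_i=q^h\zeta^{j'}p^{-l'}t_{i'}$. Taking $n$-th powers
gives $i=i'$ and $l'-l=nh$. Hence $l=l'$ and $h=0$, and then $j=j'$.

Now the orders of $f(qt)/f(t)$ add up to zero along each $q^{\Z}$-orbit of
$C^*$. So all the exponents in \eqref{eq:central} vanish, which means that
$\chi$ is orthogonal to $Y$. What is left of \eqref{eq:central} shows, by
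proposition \ref{prop:pure}~(i), that $\chi$ is trivial on $P^0=(T^\pi)^0$. In
particular $\chi$ is orthogonal to $(Z_\bullet\otimes\Q)^\pi$. So $\chi$ is
trivial on $Z$, hence on $R^0$. We conclude that $H'=R$.

\smallskip
\emph{End of the proof.} By proposition \ref{prop:lift}~(ii), it is enough to
check that $h^1(\MM_{A'}(V_i))\geq m_i$ for all $i$. If $S\neq\emptyset$, this
follows from lemma \ref{lem:h1}~(iii).

If $S=\emptyset$, then $Y=0$, $A'=A$ and $Z\subset P^0$. For $V_i\in\mathcal V$,
the inequality is proposition \ref{prop:glue}~(ii). For $V_i\notin\mathcal V$,
the kernel of the action of $R^0$ on $V_i$ contains $Z$ and the image of $\rho$.
Being normal, it contains the commutators of this image with the root
subgroups, hence all the root subgroups. So $R^0$ acts trivially on $V_i$. By
\cU, the representation $V_i$ is trivial and $m_i=1$, and lemma
\ref{lem:h1}~(i) applies.
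\end{proof}

Lemma \ref{lem:points} and theorems \ref{th:globnec} and \ref{th:globsuf}
together prove theorem B. Its last assertion is the case $\Sigma=C^*$, where
\cM{\infty} is automatic.

\subsection{Consequences}

\begin{coro}
\label{cor:min}
Let $G$ satisfy \cA. Let $m(G)$ be the largest multiplicity of a non trivial
character of $\pi$ in $X_m(G)\otimes C$, with $m(G)=0$ if none occurs. The least
number of singular points of a rational system with Galois group $G$ is $m(G)$
if $G$ satisfies \cU, and $\max(1,m(G))$ otherwise. \qed
\end{coro}

For instance, if $G$ satisfies \cA\ and $G^0$ is semisimple, or if $G$ is
connected and reductive, then $G$ is realised by a matrix in
$\GL_N(C[z,z^{-1}])$. The group $\Ga^2$ needs one singular point. It belongs to
the class of groups realised in \cite[\S 7]{RS} with a trivial connection
matrix, a condition which should therefore be distinguished from the absence of
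singular points.

Let $L(G)$ be the subgroup generated by the tori of $G$, and put
$V(G):=G/L(G)$. Over $\CC$ and for $|q|\neq1$, it is shown in \cite[\S 7]{RS}
that if $G$ is a Galois group over $\CC(z)$, then $V(G)$ is the Galois group of
a regular singular rational system. The converse is conjectured there.

\begin{coro}
\label{cor:conj}
If $V(G)$ is the Galois group of a rational $q$-difference system, regular
singular or not, then $G$ is the Galois group of a rational $q$-difference
system.
\end{coro}

\begin{proof}
The group $L(G)$ is connected, so $G$ and $V(G)$ have the same group of
components. Apply the last assertion of theorem B to both groups.
\end{proof}

\begin{exem}
By the theorem of Ramis \cite[ch.~11]{PS2}, whether $G$ is the Galois group of a
differential equation on the sphere with singularities in a given non empty
finite set depends only on $V(G)$. The corresponding statement for
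$q$-difference equations is false. Let $G_s:=\Gm^s\rtimes\Z/2\Z$, where the non
trivial element acts by inversion. Then $V(G_s)=\Z/2\Z$ is the Galois group of
$\sigma y=-y$, which has no singular point. But $m(G_s)=s$ and $X_a(G_s)=0$. So
the least number of singular points of a system with Galois group $G_s$ is
exactly $s$.
\end{exem}

\end{document}
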